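\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Seq}{\mathit{Seq}}
\newcommand{\mec}{\textsc{mec}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bhead}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\ihead}[1]{\smallskip\noindent\emph{#1}}

\title{Faster Algorithms for Sequential Planning in MDPs\\
and for Decremental Strong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sequential target problem in Markov decision processes (MDPs):
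can target sets $T_1,\dots,T_k$ be visited in this order with probability~1?
For an MDP with $n$ vertices and $m$ edges, Chatterjee, Dvo\v{r}\'ak, Henzinger
and Svozil gave a sub-quadratic algorithm, and later work reduced its running
time to $O(m\log^4 n+\sum_i|T_i|)$ in expectation. We give a Las Vegas algorithm
with expected running time $O(m\log^3 n+\sum_i|T_i|)$. It has two parts.
(a)~We maintain the strongly connected components of a directed graph under edge
deletions in expected total time $O(m\log^3 n)$, which improves the
$O(m\log^4 n)$ bound of Bernstein, Probst and Wulff-Nilsen. The same bound
follows for maximal end-component decomposition and almost-sure reachability.
(b)~Given the maximal end-components, we solve the sequential target problem
deterministically in linear time.
\end{abstract}

\section{Introduction}

\bhead{Planning model.}
An MDP models a planner who interacts with nature. At some vertices of a directed
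graph the planner chooses the next edge, and at the others the edge is drawn at
random. We assume that the graph is given explicitly, with $n$ vertices and $m$
edges.

\bhead{Planning objectives.}
We use the three objectives studied in~\cite{CDHS18}.
\begin{itemize}
\item \emph{Basic target reachability.} Visit a given set $T$.
\item \emph{Coverage.} For each of the sets $T_1,\dots,T_k$, have a policy that
visits it.
\item \emph{Sequential target reachability.} Visit $T_1,\dots,T_k$ in this order
with a single policy.
\end{itemize}
In each case the question is from which vertices the planner can succeed with
probability~1.

\bhead{Algorithmic study.}
Coverage has a conditional lower bound that essentially matches its $O(k\cdot m)$
term~\cite{CDHS18}. No such obstacle is known for the other two objectives. Their
cost is dominated by the computation of the maximal end-components (MECs) of the
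MDP, whose running time we denote by $\mec$. The fastest known way to find the
MECs of a sparse MDP is to maintain the strongly connected components (SCCs) of
a graph under edge deletions. This is the \emph{decremental SCC problem}.

\bhead{Previous results and our contributions.}
Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS18} solved the
sequential target problem in time $O(\mec+m\log n+\sum_i|T_i|)$. The best bound
for $\mec$ was then $O(\min(n^2,m^{3/2}))$~\cite{CH14}. Bernstein, Probst and
Wulff-Nilsen~\cite{BPW19} subsequently solved the decremental SCC problem in
expected total time $O(m\log^4 n)$, and this bound was carried over to MECs
in~\cite{CDHS19}. Van den Brand et al.~\cite{BCKLMPS24} gave a deterministic
decremental SCC algorithm with total time $m^{1+o(1)}$. To our knowledge,
$O(m\log^4 n)$ has remained the best bound for both problems on general sparse
inputs. Our contributions are as follows (see Table~\ref{tab:results}).
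\begin{enumerate}
\item \emph{Decremental SCCs.} We maintain the SCCs under edge deletions in
expected total time $O(m\log^3 n)$ (Theorem~\ref{thm:scc}). This is the main
technical result, and it gives $\mec=O(m\log^3 n)$ in expectation
(Theorem~\ref{thm:mec}).
\item \emph{Sequential target problem.} We give a short deterministic algorithm
with running time $O(\mec+m+\sum_i|T_i|)$. The problem is therefore solvable in
expected time $O(m\log^3 n+\sum_i|T_i|)$ (Theorem~\ref{thm:seq}).
\end{enumerate}
All answers are correct with certainty; only the running time is random. We do
not reach linear time, and we do not improve the deterministic bound for MECs.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
Problem & Previous & New\\
\hline\hline
Decremental SCCs & $O(m\log^4 n)$ \cite{BPW19}
 & $\bm{O(m\log^3 n)}$ [Thm.~\ref{thm:scc}]\\
\hline
MECs, basic target & $O(m\log^4 n)$ \cite{CDHS19}
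 & $\bm{O(m\log^3 n)}$ [Thm.~\ref{thm:mec}, \ref{thm:seq}]\\
\hline
Sequential target & $O(m\log^4 n+\sum_i|T_i|)$ \cite{CDHS18,CDHS19}
 & $\bm{O(m\log^3 n+\sum_i|T_i|)}$ [Thm.~\ref{thm:seq}]\\
\hline
\end{tabular}
\caption{Expected running times. For very dense MDPs the deterministic bound
$\mec=O(n^2)$ of~\cite{CH14} is smaller, and it can be used in
Theorem~\ref{thm:seq} instead.}
\label{tab:results}
\end{table}

\bhead{Technical significance.}
We keep the architecture of~\cite{BPW19}. It has $O(\log n)$ levels. Each level
contracts the clusters of the level below, measures distance by counting the
separator edges of that level, and certifies its own clusters by Even--Shiloach
trees from random centers. In~\cite{BPW19} a vertex takes part in $O(\log n)$
trees per level, each of depth $O(\log^2 n)$. We do not bound the depth of the
trees. We show instead that the depth of an average vertex \emph{increases} only
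$O(\log^2 n)$ times per level, summed over all its trees. Three ingredients make
this possible.
\begin{enumerate}
\item The radius of a cluster is chosen by random ball carving, so that it adapts
to the distances currently present in the cluster.
\item One potential pays both for the running time and for the separator edges.
It counts the pairs of vertices of a cluster, with weights that decay
exponentially in their distance.
\item Far vertices are cut off according to their total volume, and not at a
fixed depth. Vertices that have been cut off may still carry the paths that
certify the cluster.
\end{enumerate}

\ihead{Discussion of related techniques.}
Shortest-path trees under deletions are due to Even and Shiloach~\cite{ES81}.
Their extension to an acyclic set of zero-length edges is from~\cite{BPW19} and
builds on~\cite{Ita88}. Random centers were introduced by Roditty and
Zwick~\cite{RZ08} and combined with separators by Chechik et al.~\cite{CHILP16}.
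Ball carving with geometric radii is a standard tool~\cite{Bar96}. It has been
used in directed graphs~\cite{BNW22} and under deletions~\cite{BPW20,FGH21}, and
the decomposition of~\cite{FGH21} also allows paths that leave a cluster. Our
exponential weights resemble the exponential shifts of~\cite{MPX13}. The static
directed decompositions of~\cite{BFHL25,Li25} improve the trade-off between
diameter and cut probability; we do not use them.

\section{Preliminaries}

\ihead{MDPs.}
An MDP consists of a directed graph $G=(V,E)$, a partition of $V$ into player-1
vertices $V_1$ and random vertices $V_R$, and for every $v\in V_R$ a probability
distribution whose support is the set of successors of $v$. We assume that every
vertex has an outgoing edge, so $n\le m\le n^2$.

\ihead{Plays and policies.}
A \emph{play} is an infinite path $v_0,v_1,\dots$ in $G$. A \emph{policy} chooses
a successor for every finite path that ends in $V_1$. A policy and a start vertex
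determine a probability measure on plays.

\ihead{Objectives and winning.}
The objective $\Reach(T)$ is the set of plays that visit $T$. For non-empty sets
$T_1,\dots,T_k$, the objective $\Seq(T_1,\dots,T_k)$ is the set of plays that
have positions $j_1\le\dots\le j_k$ with $v_{j_i}\in T_i$ for all $i$. A vertex
is \emph{almost-sure (a.s.) winning} for an objective if some policy satisfies
the objective from that vertex with probability~1.

\ihead{End-components.}
A set $X\subseteq V$ is an \emph{end-component} if $G[X]$ is strongly connected
and has an edge, and $X$ contains all successors of its random vertices. A
\emph{MEC} is an inclusion-maximal end-component. Distinct MECs are disjoint.

\ihead{Model of computation.}
We use the word RAM, with uniform random integers available in constant time. An
edge to be deleted is specified by a pointer. Logarithms are to base~2, and
$x^+=\max(x,0)$.

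\section{Basic Previous Results}

We recall two results that our presentation follows. We prove the forms in which
we need them, so the paper is self-contained.

\ihead{Basic result 1: MECs from decremental SCCs.}
The MECs can be found by one run of a decremental SCC algorithm, with a deletion
sequence that does not depend on its random choices~\cite{CDHS19}. See
Theorem~\ref{thm:mec}.

\ihead{Basic result 2: Reachability from MECs.}
Given the MECs, the a.s.\ winning vertices for $\Reach(T)$ can be found in $O(m)$
time~\cite{CDHL16}. See Lemma~\ref{lem:reach}.

\section{Decremental SCC Problem}

In this section $G=(V,E)$ is a directed graph without isolated vertices that
undergoes edge deletions and initially has $m\ge2$ edges. The \emph{volume}
$\mu(v)\ge1$ of a vertex is its in-degree plus its out-degree in the initial
graph. Let $\mu(X)=\sum_{v\in X}\mu(v)$ and $M=\mu(V)=2m$. To \emph{draw} a
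vertex from $X$ means to choose $v\in X$ with probability $\mu(v)/\mu(X)$. We fix
\[
\eps=1/96,\qquad g=\lceil c_0\log M\rceil ,
\]
where $c_0\ge1$ is a sufficiently large absolute constant.

\subsection{Marked Partitions}

For a partition $\PP$ of $V$, let $G/\PP$ be the multigraph obtained by
contracting every part and discarding loops. A \emph{marked partition} $(\PP,S)$
consists of a partition $\PP$ and a set $S$ of \emph{marked} edges of $G/\PP$,
such that the unmarked edges of $G/\PP$ form an acyclic graph. We allow two kinds
of \emph{updates}.
\begin{itemize}
\item A \emph{deletion} removes an edge from $G$, and from $S$ if it is marked.
\item A \emph{split} replaces a part $X$ by $Y$ and $X\setminus Y$, where
$0<\mu(Y)\le(1-\eps)\mu(X)$. It marks either all edges from $Y$ to
$X\setminus Y$, or all edges from $X\setminus Y$ to $Y$. We say that $Y$ is
\emph{split off}.
\end{itemize}
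The result of an update is again a marked partition. Indeed, an unmarked cycle
after a split could only use edges between $Y$ and $X\setminus Y$, and all such
edges in one direction are marked. Each vertex is split off $O(\log M)$ times,
because the volume of its part shrinks by a constant factor each time.

The SCCs will be obtained by applying the following proposition repeatedly.

\begin{prop}[Coarsening]\label{prop:coarsen}
Let a marked partition $(\NN,S)$ undergo a sequence of updates that is fixed in
advance and revealed one update at a time. There is a randomized algorithm that
maintains a marked partition $(\CC,S')$, which starts as $(\{V\},\emptyset)$ and
changes only by the same deletions and by splits, with the following properties.
\begin{enumerate}
\item[(a)] After the initialization and after every update, each part of $\CC$
is a union of parts of $\NN$ that can all reach each other in $G/\NN$.
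\item[(b)] At all times $S'\subseteq S$.
\item[(c)] For every edge, the probability that it ever enters $S'$ is at most
$1/2$.
\item[(d)] The expected total time is $O(m\log^2 m)$.
\end{enumerate}
\end{prop}

We call the parts of $\NN$ \emph{nodes} and the parts of $\CC$ \emph{clusters}.
The paths in~(a) may leave the cluster. Sections~\ref{ss:alg}--\ref{ss:time}
prove the proposition.

\subsection{Algorithm}\label{ss:alg}

\ihead{Distances.}
\emph{Time} $t$ is the number of input updates revealed so far. An edge $e$ has
length $\ell(e)=1$ if $e\in S$, and $\ell(e)=0$ otherwise. Let $X$ be a union of
nodes and $u,v\in X$. We write $d_{X,t}(u,v)$ for the distance from the node of
$u$ to the node of $v$ in $G[X]/\NN$ at time $t$. These distances are
\emph{monotone}: they cannot decrease when $t$ grows or $X$ shrinks. For a split
this holds because undoing the split turns a path into a walk that is no longer.

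\ihead{Radii.}
A \emph{random radius} is an integer $r=gh+z$, where $\Pr[h=j]=2^{-j-1}$ for
$j\ge0$, and $z$ is independent and uniform in $\{0,\dots,g-1\}$. Let
$\kappa(x)=\Pr[r\ge x]$, with $\kappa(\infty)=0$. For every integer $x\ge0$,
\begin{equation}\label{eq:kappa}
\kappa(x+g)=\frac{\kappa(x)}2,\qquad
\Pr[r=x]\le\frac{\kappa(x)}g,\qquad
\E\bigl[(r+2g-x)^+\bigr]\le 8g\,\kappa(x).
\end{equation}
The first two statements follow from the definition. For the third, the
expectation equals $\sum_{y>x-2g}\kappa(y)$, and $\kappa(y-g)\le2\kappa(y)$ holds
for every integer $y$. Hence consecutive groups of $g$ terms sum to at most
$4g\kappa(x)$, $2g\kappa(x)$, $g\kappa(x)$, and so on.

\ihead{Rounds.}
The algorithm begins with a \emph{round} on the cluster $V$
(Algorithm~\ref{alg:round}). A round on a cluster $X$ either splits $X$ at once,
or chooses a center and starts a \emph{phase}, which may last for many updates.
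Within a round we write $N=\mu(X)$. A subset of $X$ is \emph{light} if its volume
is at most $(1-\eps)N$, and \emph{heavy} otherwise. Every round uses fresh random
bits.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A cluster $X$ at time $t$. We write $d=d_{X,t}$.}
Draw $u$ from $X$ and a random radius $r$; let $B=\{w\in X: d(u,w)\le r\}$\;
\If{$B$ is light}{
 split off $B$, marking the edges from $B$ to $X\setminus B$\label{l:out}\;
 start rounds on $B$ and on $X\setminus B$; \Return\;}
Draw $c$ from $X$ and a uniform $z'\in\{0,\dots,g-1\}$; let
 $B'=\{w\in X: d(w,c)\le r+z'\}$\;
\If{$B'$ is light}{
 split off $B'$, marking the edges from $X\setminus B'$ to $B'$\label{l:in}\;
 start rounds on $B'$ and on $X\setminus B'$; \Return\;}
Run a phase on $X$ with center $c$ and radius $D=r+2g$\;
\caption{A round}\label{alg:round}
\end{algorithm}

\ihead{Phases.}
During a phase, $X$ and $N$ keep their initial values, and $C\subseteq X$ denotes
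what remains of the cluster. Initially $C=X$. The phase maintains an
\emph{inward} labeling for the distances to $c$ and an \emph{outward} labeling
for the distances from $c$. We describe the inward labeling; the outward one is
the same with all edges reversed.

The labeling has an \emph{active set} $A\subseteq X$, which is a union of nodes.
Each node in $A$ has an integer label $\lambda$, shared by its vertices.
Initially $A=X$ and $\lambda(w)=\min(d_{X,t}(w,c),D+1)$. When the input splits a
node, both pieces keep its label. A node leaves $A$ as soon as it lies outside
$C$ and its label exceeds $D$. Define
\[
K=\{w\in A:\lambda(w)\le D\},\qquad
F_j=\{w\in A:\lambda(w)>D+jg\}\quad(j\ge0).
\]
We call $K$ the \emph{core}. Thus $A=C\cup K$ and $F_j\subseteq C$. An edge
$e=(a,a')$ between two different nodes of $A$ is \emph{tight} if
$\lambda(a)=\lambda(a')+\ell(e)$. A node of $A$ is \emph{loose} if it does not
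contain $c$ and no tight edge leaves it. Algorithm~\ref{alg:repair} is run when
the phase starts and after every input update.

\begin{algorithm}[ht]
\DontPrintSemicolon
\While{true}{
 \uIf{the core of some labeling has volume less than $3N/4$}{
  end the phase and start a round on $C$; \Return\;}
 \uElseIf{some labeling has $\mu(F_j)>N/2^j$ for some $j\ge1$}{
  take a random radius $x$ conditioned on $x<jg$, and let $\theta=D+jg-x$\;
  split $Y=\{w\in A:\lambda(w)>\theta\}$ off $C$, marking the edges from $Y$ to
  $C\setminus Y$ (for the outward labeling, from $C\setminus Y$ to
  $Y$)\label{l:tail}\;
  $C\gets C\setminus Y$; start a round on $Y$\;}
 \uElseIf{some labeling has a loose node}{
  \emph{raise} that node: increase its label by $1$\;}
 \Else{\Return\tcp*{wait for the next update}}
}
\caption{Repairing the labelings of a phase}\label{alg:repair}
\end{algorithm}

\subsection{Correctness}

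We first record what the labelings guarantee.

\begin{lemma}\label{lem:inv}
The following statements hold throughout a phase for the inward labeling, and
symmetrically for the outward labeling.
\begin{enumerate}
\item $\lambda(c)=0$, and $\lambda(a)\le\lambda(a')+\ell(e)$ for every edge
$e=(a,a')$ inside $A$.
\item At time $t'$ the core contains every $w\in X$ with $d_{X,t'}(w,c)\le D$.
\item In Line~\ref{l:tail} we have $F_j\subseteq Y$ and
$\mu(Y)\le N/4\le\mu(C)/2$. Every edge $(a,a')$ marked there belongs to $S$ and
has $\lambda(a)=\theta+1$.
\item Just before any raise, $\mu(F_j)\le N/2^j$ for all $j\ge0$.
\item If no node is loose, every node of $A$ can reach the node of $c$ in
$G/\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Truncated distances satisfy the inequalities. Input updates and removals
from $A$ preserve them. A node is raised only if the inequality is strict for
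every edge that leaves it.
\item This holds initially. The set of such $w$ only shrinks with time, and the
nodes that leave $A$ are not in the core. So consider a raise, and let
$d_{X,t'}(w,c)\le D$. All nodes on a shortest path from $w$ to $c$ were in the
core before the raise. Summing (1) along this path shows that
$\lambda(w)\le D$ after the raise.
\item We have $D<\theta\le D+jg$. So $Y$ contains $F_j$ and is disjoint from the
core. The phase has not ended, so both cores have volume at least $3N/4$, and
$\mu(Y)\le N/4$. A vertex that leaves $C$ is outside one of the cores and never
returns to it. Hence $C$ contains the intersection of the cores, and
$\mu(C)\ge N/2$. A marked edge $e=(a,a')$ has
$\lambda(a)>\theta\ge\lambda(a')$. By (1), $\ell(e)=1$ and $\lambda(a)=\theta+1$.
\item This follows from the order of the tests in Algorithm~\ref{alg:repair}.
\item Follow tight edges. An edge of length $1$ decreases the label. An edge of
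length $0$ keeps the label, and these edges form an acyclic graph. So the walk
stops, and it can only stop at the node of $c$.\qedhere
\end{enumerate}
\end{proof}

By (4), no label exceeds $D+g(\log N+1)+1$, so Algorithm~\ref{alg:repair}
terminates. The number of rounds is finite with probability~1, as we show after
Lemma~\ref{lem:drop}.

\begin{prop}[Correctness]\label{prop:correct}
The algorithm performs only valid splits and satisfies (a) and (b).
\end{prop}

\begin{proof}
The sets split off are non-empty unions of nodes. They satisfy the volume
condition because they are light or by Lemma~\ref{lem:inv}(3). An edge of length
$0$ cannot leave $B$ or enter $B'$ within $X$. With Lemma~\ref{lem:inv}(3) this
gives~(b). When the algorithm waits for an update, every cluster is the set $C$
of a phase that has no loose node. Lemma~\ref{lem:inv}(5), applied to both
labelings, gives~(a).
\end{proof}

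\subsection{The Potential}

For a union of nodes $X$ define
\[
\Psi_t(X)=\sum_{u,w\in X}\mu(u)\mu(w)\,\kappa\bigl(d_{X,t}(u,w)\bigr),
\qquad
\varphi_t(X)=1+\log\mu(X)+\log\Psi_t(X).
\]
We have $\mu(X)\le\Psi_t(X)\le\mu(X)^2$, and so
$1\le\varphi_t(X)\le1+3\log M$. By monotonicity, $\Psi_t(X)$ cannot increase when
$t$ grows or $X$ shrinks.

Consider a round on $X$ that starts at time $t$, and let $v\in X$. If the next
round that contains $v$ is on $X_v$ and starts at time $t_v$, put
\begin{equation}\label{eq:delta}
\Delta_v=\varphi_t(X)-\varphi_{t_v}(X_v)
=\log\frac{N}{\mu(X_v)}+\log\frac{\Psi_t(X)}{\Psi_{t_v}(X_v)} .
\end{equation}
Both terms are non-negative. There is no next round if $v$ is still in the set
$C$ of the phase when the input ends. In that case let $X_v$ be the final set
$C$, and put $\Delta_v=\varphi_t(X)\ge1+\log N$. For every vertex $v$, the values
$\Delta_v$ telescope:
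\begin{equation}\label{eq:sum}
\sum_{\text{rounds containing }v}\Delta_v\le1+3\log M .
\end{equation}

Since the input is fixed, the whole course of a round is determined by $(X,t)$
and its own random bits. Until further notice, probabilities refer to these bits,
for a fixed pair $(X,t)$. Let
\[
q=\Psi_t(X)/N^2\ge 1/N,\qquad p=\Pr[B\text{ is heavy}].
\]
By the definition of $\Psi$ we have $\E[\mu(B)]=qN$, and hence $p\le2q$. The next
lemma is the heart of the analysis.

\begin{lemma}\label{lem:drop}
For every $v\in X$ we have $\E[\Delta_v]\ge\gamma q$, where $\gamma=\eps^2/64$.
\end{lemma}

\begin{proof}
Write $d=d_{X,t}$ and $\Psi=\Psi_t(X)$. We repeatedly use
$\log\frac1{1-x}\ge x$ for $0\le x<1$. In particular, $\Delta_v\ge\eps$ whenever
$v$ lies in a light set that is split off.

Suppose $B$ is light. Then $\Delta_v\ge\eps$ if $v\in B$, and
$\Delta_v\ge\mu(B)/N$ otherwise. So $\Delta_v\ge\eps\mu(B)/N$ in both cases.
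Heavy balls contribute at most $pN$ to $\E[\mu(B)]=qN$. Therefore
\begin{equation}\label{eq:light}
\E\bigl[\Delta_v\cdot\mathbf 1[B\text{ is light}]\bigr]\ge\eps\,(q-p)^+ .
\end{equation}

Let $p_s$ be the probability that the radius equals $s$ and $B$ is heavy. Write
$p_{\le s}=\sum_{s'\le s}p_{s'}$ and $p_{\ge s}=\sum_{s'\ge s}p_{s'}$. Fix an
outcome $(u,r)$ for which $B$ is heavy. We claim that
\begin{equation}\label{eq:heavy}
\E[\Delta_v\mid u,r]\ge\frac{\eps^2}{2q}\,\min(p_{\le r},\,p_{\ge r}).
\end{equation}
In the two cases below, probabilities are conditioned on $(u,r)$.

\smallskip
\emph{Case 1: $\Pr[B'\text{ is light}]\ge2\eps$.}
For $Z\subseteq X$ let
$\psi(Z)=\sum_{w\in Z}\sum_{y\in X}\mu(w)\mu(y)\kappa(d(w,y))$, so that
$\psi(X)=\Psi$. Let $U$ be the set of vertices $w$ for which
$\{y:d(w,y)\le r\}$ is heavy. Consider an independent repetition of the first
line of the round, with center $\hat u$ and ball $\hat B$. If $\hat B$ is heavy
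and its radius is at most $r$, then $\hat u\in U$. Thus
\[
\psi(U)=N\cdot\E\bigl[\mu(\hat B)\cdot\mathbf 1[\hat u\in U]\bigr]
\ge(1-\eps)N^2p_{\le r}.
\]
Every $w\in U$ lies in $B'$ with probability more than $1-\eps$, since $c$ is
drawn from $X$. So with probability at least $\eps$, the set $B'$ is light and
contains $w$. It follows that
$\E[\psi(B')\cdot\mathbf 1[B'\text{ is light}]]\ge\eps\,\psi(U)$.

Suppose $B'$ is light. Then $\Psi_t(X\setminus B')\le\Psi-\psi(B')$. So
$\Delta_v\ge\psi(B')/\Psi$ if $v\notin B'$, and $\Delta_v\ge\eps$ otherwise. In
both cases $\Delta_v\ge\eps\,\psi(B')/\Psi$. Hence
$\E[\Delta_v\mid u,r]\ge\eps^2(1-\eps)p_{\le r}/q$, which gives~\eqref{eq:heavy}.

\smallskip
\emph{Case 2: $\Pr[B'\text{ is light}]<2\eps$.}
A \emph{random pair} $(w,w')$ consists of two vertices drawn independently from
$X$. In this case $\E[\mu(B')]\ge(1-2\eps)(1-\eps)N$, so a random pair satisfies
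\begin{equation}\label{eq:before}
\Pr[d(w,w')\le r+g]\ge1-3\eps=1-\tfrac1{32}.
\end{equation}
For $y\in X$, let $\tau(y)$ be the first time $t'\ge t$ at which one of the sets
\[
\{w\in X:d_{X,t'}(w,y)\le D\},\qquad\{w\in X:d_{X,t'}(y,w)\le D\}
\]
has volume less than $3N/4$, and let $\tau(y)=\infty$ if there is no such time.
The function $\tau$ depends only on $X$, $t$, $D$ and the input. By
Lemma~\ref{lem:inv}(2), a phase with center $c$ cannot end before time $\tau(c)$.
Let $\tau^*$ be a median of $\tau(c)$, so that $\tau(c)\le\tau^*$ and
$\tau(c)\ge\tau^*$ each have probability at least $1/2$. With probability at
least $1/2-2\eps\ge1/4$, a phase starts and $\tau(c)\ge\tau^*$. We show that then
\begin{equation}\label{eq:phasedrop}
\Delta_v\ge p_{\ge r}/(128q).
\end{equation}

If $v$ is split off during the phase, then $\Delta_v\ge2$ by
Lemma~\ref{lem:inv}(3). If $v$ stays in $C$ and the phase never ends, then
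$\Delta_v\ge1$. Both bounds imply~\eqref{eq:phasedrop}, because
$p_{\ge r}\le p\le2q$.

Otherwise $v\in C$ when the phase ends, at some time $t'\ge\tau^*$. The vertices
$y$ with $\tau(y)\le t'$ have volume at least $N/2$. By monotonicity, each of
them has an in-ball or an out-ball of radius $D$ whose volume at time $t'$ is
less than $3N/4$. One of these two alternatives applies to vertices of total
volume at least $N/4$. So a random pair satisfies $d_{X,t'}(w,w')>D$ with
probability at least $1/16$. By~\eqref{eq:before}, with probability at least
$1/32$ its distance has grown from at most $r+g$ to more than $r+2g$. The value
of $\kappa$ for such a pair has dropped by at least
$\kappa(r+g)-\kappa(r+2g)=\kappa(r)/4$. Therefore
\[
\Psi_{t'}(C)\le\Psi_{t'}(X)\le\Psi-N^2\kappa(r)/128 ,
\]
and $\Delta_v\ge\kappa(r)/(128q)$ by~\eqref{eq:delta}. Since
$\kappa(r)\ge p_{\ge r}$, this proves~\eqref{eq:phasedrop}. Hence
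$\E[\Delta_v\mid u,r]\ge p_{\ge r}/(512q)$, which gives~\eqref{eq:heavy}.

\smallskip
It remains to average over $r$. The radii $s$ with $p_{\le s}<p/4$ carry total
weight at most $p/4$, and so do those with $p_{\ge s}<p/4$. Thus
$\sum_s p_s\min(p_{\le s},p_{\ge s})\ge p^2/8$. Together with~\eqref{eq:light}
and~\eqref{eq:heavy} we obtain
\[
\E[\Delta_v]\ge\eps\,(q-p)^++\frac{\eps^2p^2}{16q}.
\]
The first term is at least $\gamma q$ if $p\le q/2$, and the second is at least
$\gamma q$ otherwise.
\end{proof}

Since $q\ge1/M$, Lemma~\ref{lem:drop} and~\eqref{eq:sum} show that the expected
number of rounds is finite.

\subsection{Marking Probability and Running Time}\label{ss:time}

We bound both quantities for a single round in terms of $\E[\Delta_v]$, and then
sum with~\eqref{eq:sum}.

\begin{prop}[Marking Probability]\label{prop:mark}
The algorithm satisfies (c).
\end{prop}

\begin{proof}
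Fix an edge $e=(a,a')$ and a round whose set $X$ contains both endpoints. There
are three places where the round can mark $e$.

Line~\ref{l:out} marks $e$ only if $d(u,a)\le r<d(u,a')$, which forces
$r=d(u,a)$. By~\eqref{eq:kappa} this has probability at most $\Pr[a\in B]/g$. If
$B$ is light and contains $a$, then $\Delta_a\ge\eps$. So
$\Pr[a\in B]\le p+\E[\Delta_a]/\eps$.

Line~\ref{l:in} marks $e$ only if $B$ is heavy and $r+z'=d(a',c)$. This has
probability at most $p/g$.

Now consider one execution of Line~\ref{l:tail} for the inward labeling, with
$a,a'\in C$, and condition on everything before the choice of $x$. Put
$x_0=D+jg+1-\lambda(a)$. Then $a\in Y$ if and only if $x\ge x_0$. By
Lemma~\ref{lem:inv}(3), $e$ is marked only if $x=x_0$, so we may assume
$0\le x_0<jg$. Using~\eqref{eq:kappa} and $\kappa(jg)=2^{-j}$,
\[
\Pr[x=x_0]\le\frac1g\cdot\frac{\kappa(x_0)}{1-2^{-j}}
=\frac1g\Bigl(\Pr[a\in Y]+\frac{2^{-j}}{1-2^{-j}}\Bigr)
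\le\frac1g\,\E\Bigl[\mathbf 1[a\in Y]+\frac{2\mu(Y)}N\Bigr].
\]
The last step uses $\mu(Y)\ge\mu(F_j)>N/2^j$. For the outward labeling the same
bound holds with $a'$ in place of $a$. The sets $Y$ of one phase are disjoint
subsets of $X$. So a phase marks $e$ with probability at most $4/g$, and a phase
starts with probability at most $p$.

In total, the round marks $e$ with probability at most
\[
\frac{6p+\E[\Delta_a]/\eps}{g}
\le\Bigl(\frac{12}\gamma+\frac1\eps\Bigr)\frac{\E[\Delta_a]}g ,
\]
by $p\le2q$ and Lemma~\ref{lem:drop}. Sum over the rounds that contain $a$.
By~\eqref{eq:sum} the result is $O(\log M)/g$, which is at most $1/2$ when $c_0$
is large enough.
\end{proof}

\ihead{Implementation.}
Every vertex stores its node and its cluster, and every node stores its volume
and a doubly linked list of its vertices. An input split that splits off $Y$
takes $O(\mu(Y))$ time, which is $O(M\log M)$ in total. Every cluster keeps an
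array with $\mu(v)$ entries for each of its vertices $v$; entries are removed by
swapping them with the last one. So a vertex can be drawn in constant time, and a
set $Y$ can be split off a cluster in $O(\mu(Y))$ time. The balls $B$ and $B'$
are computed by breadth-first search for lengths in $\{0,1\}$, in time linear in
their volume.

A phase makes a private copy of $G[X]$ and its nodes. Every vertex and edge of
$G$ keeps a list of its copies, through which input updates reach the phases they
concern. For each labeling the phase stores the number of tight edges leaving
each node, a list of the loose nodes, the volumes of $K$ and of the sets $F_j$,
and one bucket of nodes for each label above $D$.

\begin{lemma}\label{lem:phasetime}
Apart from the rounds that it starts, and from drawing the values $x$, a phase
takes time
\[
O\Bigl(gN+\sum_{w\in X}\mu(w)\bigl[(D-d(w,c))^++(D-d(c,w))^+\bigr]
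+g\sum_{w\in X}\mu(w)\log\frac N{\mu(X_w)}\Bigr),
\]
where $d$ is the distance in $X$ at the start of the phase.
\end{lemma}

\begin{proof}
Setting up and discarding the phase takes $O(N+g\log N)$ time. A deletion takes
constant time. An input split that splits off $Z$ is handled by scanning the
edges incident to $Z$. As each vertex is split off $O(\log M)$ times, all input
updates together take $O(N\log M)=O(gN)$ time.

Raising a node $Z$ takes $O(\mu(Z))$ time, by scanning its incident edges. A raise
increases at most one of the volumes $\mu(F_j)$, so only that one has to be
tested. Removing a node from $A$ takes time linear in its volume, plus constant
time for each $F_j$ that contains it; the latter is covered by the raises of its
vertices. It remains to count the raises, weighted by volume, and the time to
find the sets $Y$.

Consider the inward labeling. A vertex $w$ is raised at most $1+(D-d(w,c))^+$
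times until its label is $D+1$. It is raised further only while it lies in $C$.
Let $Y$ be a set split off by either labeling, or the final set $C$, and let
$y=\mu(Y)$. Consider the moment when $Y$ is split off, or when the phase or the
input ends. Apply Lemma~\ref{lem:inv}(4) just before the most recent raise, if
there was one. Since then each label has grown by at most $1$, so
\[
\sum_{w\in Y}\mu(w)\,(\lambda(w)-D)^+
\le y+g\sum_{j\ge0}\min\bigl(y,N/2^j\bigr)
\le y+gy\Bigl(\log\frac Ny+3\Bigr).
\]
Finding $Y$ takes $O(y+g\log N)$ time by scanning the buckets, which is within
the same bound. These sets $Y$ partition $X$, and $X_w=Y$ for $w\in Y$. Summing
over them and over both labelings proves the lemma.
\end{proof}

\begin{prop}[Running Time]\label{prop:time}
The algorithm satisfies (d).
\end{prop}

\begin{proof}
Consider a round on $X$. Computing $B$, and splitting it off if it is light,
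takes expected time $O(qN)$. The ball $B'$ is computed with probability
$p\le2q$, which contributes $O(qN)$. Each value $x$ is drawn in constant expected
time by rejection, and there are at most $N$ of them. Next we bound the three
terms of Lemma~\ref{lem:phasetime}.

The first term contributes $O(pgN)=O(gqN)$. For the second term, imagine that $c$
is drawn in every round, independently of $r$, and count the term even if no
phase starts. As $D=r+2g$, by~\eqref{eq:kappa} its expectation is at most
\[
\frac2N\sum_{w,w'\in X}\mu(w)\mu(w')\,\E\bigl[(r+2g-d(w,w'))^+\bigr]
\le\frac{16g\,\Psi_t(X)}N=16gqN .
\]
The third term is at most $g\sum_w\mu(w)\Delta_w$ by the definition of
$\Delta_w$.

By Lemma~\ref{lem:drop}, $qN\le\gamma^{-1}\sum_w\mu(w)\E[\Delta_w]$. So the round
takes expected time $O(g)\sum_{w\in X}\mu(w)\E[\Delta_w]$. Summing over all
rounds and using~\eqref{eq:sum} gives $O(gM\log M)=O(m\log^2 m)$.
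\end{proof}

Propositions~\ref{prop:correct}, \ref{prop:mark} and~\ref{prop:time} prove
Proposition~\ref{prop:coarsen}.

\subsection{Maintaining the SCCs}

\begin{theorem}\label{thm:scc}
Let $G$ be a directed graph with $n$ vertices, $m$ edges and no isolated
vertices. Let it undergo a sequence of edge deletions that is independent of the
random bits of the algorithm. The SCCs of $G$ can be maintained in expected total
time $O(m\log^3 n)$, so that whether two vertices lie in the same SCC is answered
correctly in constant time. Within the same time, each edge of the initial graph
can be reported as soon as its endpoints lie in different SCCs.
\end{theorem}

\begin{proof}
Let $\PP_0$ be the partition into single vertices, and let $S_0$ contain all
edges other than loops. For $i\ge1$, \emph{level $i$} is an instance of
Proposition~\ref{prop:coarsen} with input $(\PP_{i-1},S_{i-1})$ and output
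$(\PP_i,S_i)$. Each level keeps its own copy of the graph. A deletion is
processed from the bottom up: each level passes on the deletion, followed by the
splits it has made.

We create level~1 at the start and further levels on demand. Suppose the current
top level $L$ has finished its initialization or the current deletion, and
$S_L\ne\emptyset$. Then we create level $L+1$ with the current pair $(\PP_L,S_L)$
as its initial input. We repeat this until the top level has no marked edge.

\emph{Correctness.} Consider the moment when a deletion has been fully processed.
By~(a) and induction on $i$, any two vertices in the same part of $\PP_i$ can
reach each other in $G$. For the top level $L$ we have $S_L=\emptyset$, so
$G/\PP_L$ is acyclic. Hence $\PP_L$ is the partition into SCCs.

\emph{Running time.} The input of level $i$, including the moment of its
creation, is determined by the deletions and the random bits of the lower levels.
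Conditioned on these it is fixed, so Proposition~\ref{prop:coarsen} applies. Let
$s_i$ be the number of edges that ever belong to $S_i$, with $s_i=0$ if level $i$
is never created. By~(b) and~(c), $\E[s_i]\le\E[s_{i-1}]/2$, so
$\E[s_i]\le m/2^i$. Level $i+1$ is created only if $s_i\ge1$. The expected number
of levels is therefore at most $1+\sum_{i\ge1}\min(1,m/2^i)=O(\log m)$. By~(d),
the expected total time is $O(m\log^3 m)=O(m\log^3 n)$.

\emph{Reporting.} At the start, and after a deletion that creates a new level, we
inspect all initial edges. After any other deletion we inspect the initial edges
incident to the sets that the top level has split off. This takes $O(m\log m)$
time per level.
\end{proof}

\section{Sequential Target Problem}

We first compute the MECs with Theorem~\ref{thm:scc}. We then handle all $k$
targets in one backward pass.

\subsection{Computing the MECs}

\begin{theorem}\label{thm:mec}
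The MECs of an MDP can be computed by a Las Vegas algorithm in expected time
$O(m\log^3 n)$.
\end{theorem}

\begin{proof}
Number the vertices, and run the algorithm of Theorem~\ref{thm:scc} on the graph
of the MDP. Call a random vertex \emph{leaking} if it has not been disabled and
one of its original successors lies in another SCC of the current graph. While a
leaking vertex exists, take the one with the smallest number and \emph{disable}
it by deleting its outgoing edges. The leaking vertices are obtained from the
reported edges and kept in a priority queue. The deletion sequence depends only
on the MDP, so the expected time is $O(m\log^3 n)$.

As long as no vertex of an end-component is disabled, the end-component is
strongly connected and none of its vertices is leaking. So its vertices are never
disabled, and at the end it lies in an SCC that contains an edge. Conversely,
consider a final SCC that contains an edge. None of its vertices is disabled or
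leaking, so it is an end-component. These SCCs are therefore exactly the MECs.
\end{proof}

\subsection{Algorithm}

\ihead{Blocks.}
Partition $V$ into \emph{blocks}: each MEC is a block, and so is each vertex that
lies in no MEC. A block is \emph{random} if it is a random vertex outside all
MECs, and \emph{controlled} otherwise. An \emph{exit} of a block is an edge that
leaves it. Let $L$ be a union of blocks. A block is \emph{ready} for $L$ if it is
controlled and all its exits lead into $L$, or if it is random and some exit
leads into $L$.

\begin{lemma}\label{lem:reach}
Let $L$ be the least union of blocks that contains every block that is ready for
$L$ and disjoint from $T$. Then the a.s.\ winning set for $\Reach(T)$ is
$V\setminus L$.
\end{lemma}

\begin{proof}
Build $L$ by adding one block at a time. We show by induction that, from a vertex
of $L$, every policy avoids $T$ with positive probability. From a random block,
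the play moves to an earlier block with positive probability. From a controlled
block, the play stays in the block forever or moves to an earlier block. In all
cases the claim follows, because the block is disjoint from $T$.

Let $U=V\setminus L$. Every random vertex of $U\setminus T$ has all its
successors in $U$. We show that every vertex of $U$ has a path to $T$ inside $U$.
Otherwise $G[U]$ has an SCC $Z$ that is disjoint from $T$ and has no edge to
$U\setminus Z$. The set $Z$ is a union of blocks. If $G[Z]$ has an edge, then $Z$
is an end-component and hence a single MEC. If not, $Z$ is a single vertex. In
both cases $Z$ is a block that is ready for $L$, which is a contradiction.

Now let player~1 follow shortest paths to $T$ inside $U$. The play stays in $U$
until it visits $T$. From every vertex of $U$ it visits $T$ within $n$ steps with
positive probability, so it visits $T$ almost surely.
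\end{proof}

Let $W_i$ be the a.s.\ winning set for $\Seq(T_i,\dots,T_k)$, and let
$W_{k+1}=V$. Then $W_1\subseteq\dots\subseteq W_{k+1}$.

\begin{lemma}\label{lem:rec}
The set $W_i$ is the a.s.\ winning set for $\Reach(T_i\cap W_{i+1})$.
\end{lemma}

\begin{proof}
A policy that reaches $T_i\cap W_{i+1}$ almost surely can continue from there
with a policy for the remaining targets. Conversely, let a policy be a.s.\
winning for $\Seq(T_i,\dots,T_k)$. It visits $T_i$ almost surely. Take a finite
path of positive probability that ends with its first visit to $T_i$, at a vertex
$w$. Conditioned on this path, the play from $w$ satisfies
$\Seq(T_{i+1},\dots,T_k)$ almost surely. So $w\in W_{i+1}$.
\end{proof}

Algorithm~\ref{alg:seq} grows the losing set $L$ while $i$ runs from $k$ down
to~$1$. The list $Q$ holds the ready blocks that are not yet in $L$. A ready block
that meets $T_i$ is held back until the next iteration.

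\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An MDP, its MECs, and target sets $T_1,\dots,T_k$.}
\KwOut{The a.s.\ winning set for $\Seq(T_1,\dots,T_k)$.}
$\mathit{count}(Z)\gets$ the number of exits of $Z$ if the block $Z$ is
controlled, and $1$ if it is random\;
$L\gets\emptyset$; $Q\gets$ the list of blocks $Z$ with $\mathit{count}(Z)=0$\;
\For{$i\gets k$ \KwTo $1$}{
 flag the blocks that meet $T_i$; $Q'\gets\emptyset$\;
 \While{$Q\ne\emptyset$}{
  remove a block $Z$ from $Q$\;
  \lIf{$Z$ is flagged}{add $Z$ to $Q'$}
  \Else{
   $L\gets L\cup Z$\;
   \ForEach{edge into $Z$ from another block $Z'$}{
    decrease $\mathit{count}(Z')$ by $1$; if it is now $0$, add $Z'$ to $Q$\;}}}
 $Q\gets Q'$; remove the flags\;}
\Return $V\setminus L$\;
\caption{Sequential targets, given the MECs}\label{alg:seq}
\end{algorithm}

\begin{prop}[Correctness]\label{prop:seqcorrect}
After iteration $i$ of Algorithm~\ref{alg:seq} we have $L=V\setminus W_i$.
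\end{prop}

\begin{proof}
Let $L_i=V\setminus W_i$. Before iteration $k$ we have $L=\emptyset=L_{k+1}$.
Assume that $L=L_{i+1}$ before iteration $i$. By Lemmas~\ref{lem:reach}
and~\ref{lem:rec}, $L_i$ is the least union of blocks that is closed under adding
ready blocks disjoint from $T_i\cap W_{i+1}$. It contains $L_{i+1}$, so it can be
computed by starting from $L_{i+1}$. A block outside $L_{i+1}$ lies in $W_{i+1}$,
so it is disjoint from $T_i\cap W_{i+1}$ exactly when it is not flagged. A block
enters $Q$ when it becomes ready, and stays in $Q$ or $Q'$ until it is added to
$L$. Hence iteration $i$ computes $L_i$.
\end{proof}

\begin{prop}[Running Time]\label{prop:seqtime}
Algorithm~\ref{alg:seq} takes $O(m+\sum_{i=1}^k|T_i|)$ time.
\end{prop}

\begin{proof}
Each block is added to $L$ at most once, so each edge is scanned at most once in
the inner loop. In iteration $i$ at most $|T_i|$ blocks are flagged, and only
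these move to $Q'$.
\end{proof}

Combining the two propositions with Theorem~\ref{thm:mec} gives the main result.

\begin{theorem}\label{thm:seq}
Given an MDP and target sets $T_1,\dots,T_k$, the a.s.\ winning set for
$\Seq(T_1,\dots,T_k)$ can be computed in time $O(\mec+m+\sum_{i=1}^k|T_i|)$. In
particular, it can be computed by a Las Vegas algorithm in expected time
\[
O\Bigl(m\log^3 n+\sum_{i=1}^k|T_i|\Bigr).
\]
\end{theorem}

\section{Discussion and Conclusion}

We have reduced the expected time for decremental SCCs, for MEC decomposition,
and for basic and sequential target reachability in MDPs by a logarithmic factor.
Running Algorithm~\ref{alg:seq} once for each target also solves the coverage
problem in expected time $O(m\log^3 n+k\cdot m)$.

The natural goal is the bound $O(m+\sum_i|T_i|)$, which holds for
graphs~\cite{CDHS18}. We have not proved it for MDPs. By Theorem~\ref{thm:seq} it
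would follow from a linear-time algorithm for MECs. Our three logarithmic factors
are the number of levels, the range of the potential, and the parameter $g$. The
analysis needs $g$ to be proportional to that range in order to halve the number
of marked edges, so a further saving appears to require a new idea.

It also remains open whether the MECs can be computed deterministically in time
$m\log^{O(1)}n$. Our algorithm relies on randomness in Case~2 of
Lemma~\ref{lem:drop}, where a random center survives at least as long as the
median center with probability at least $1/2$.

\begin{thebibliography}{99}\small

\bibitem{Bar96}
Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic
applications. In \emph{FOCS}, 1996.

\bibitem{BNW22}
A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen. Negative-weight single-source
shortest paths in near-linear time. In \emph{FOCS}, 2022.

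\bibitem{BPW19}
A.~Bernstein, M.~Probst, and C.~Wulff-Nilsen. Decremental strongly-connected
components and single-source reachability in near-linear time. In \emph{STOC},
2019. arXiv:1901.03615.

\bibitem{BPW20}
A.~Bernstein, M.~Probst Gutenberg, and C.~Wulff-Nilsen. Near-optimal decremental
SSSP in dense weighted digraphs. In \emph{FOCS}, 2020. arXiv:2004.04496.

\bibitem{BCKLMPS24}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg,
and S.~Sachdeva. Almost-linear time algorithms for decremental graphs: Min-cost
flow and more via duality. In \emph{FOCS}, 2024. arXiv:2407.10830.

\bibitem{BFHL25}
K.~Bringmann, N.~Fischer, B.~Haeupler, and R.~Latypov. Near-optimal directed
low-diameter decompositions. arXiv:2502.05687, 2025.

\bibitem{CDHL16}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and V.~Loitzenbauer. Model and
objective separation with conditional lower bounds: Disjunction is harder than
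conjunction. In \emph{LICS}, 2016. arXiv:1602.02670.

\bibitem{CDHS18}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil. Algorithms and
conditional lower bounds for planning problems. In \emph{ICAPS}, 2018.
arXiv:1804.07031. Journal version: \emph{Artificial Intelligence} 297:103499,
2021. We quote the 2018 version.

\bibitem{CDHS19}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil. Near-linear time
algorithms for Streett objectives in graphs and MDPs. In \emph{CONCUR}, 2019.
arXiv:1909.05539.

\bibitem{CH14}
K.~Chatterjee and M.~Henzinger. Efficient and dynamic algorithms for alternating
B\"uchi games and maximal end-component decomposition. \emph{Journal of the ACM}
61(3), 2014.

\bibitem{CHILP16}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, J.~\L{}\k{a}cki, and N.~Parotsidis.
Decremental single-source reachability and strongly connected components in
$\tilde O(m\sqrt n)$ total update time. In \emph{FOCS}, 2016.

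\bibitem{ES81}
S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{Journal of the
ACM} 28(1), 1981.

\bibitem{FGH21}
S.~Forster, G.~Goranci, and M.~Henzinger. Dynamic maintenance of low-stretch
probabilistic tree embeddings with applications. In \emph{SODA}, 2021.
arXiv:2004.10319.

\bibitem{Ita88}
G.~F. Italiano. Finding paths and deleting edges in directed acyclic graphs.
\emph{Information Processing Letters} 28(1), 1988.

\bibitem{Li25}
J.~Li. Simpler and faster directed low-diameter decompositions. arXiv:2505.10244,
2025.

\bibitem{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random
shifts. In \emph{SPAA}, 2013.

\bibitem{RZ08}
L.~Roditty and U.~Zwick. Improved dynamic reachability algorithms for directed
graphs. \emph{SIAM Journal on Computing} 37(5), 2008.

\end{thebibliography}
\end{document}
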